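\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\vphi}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Admissibility and inadmissibility of Bartlett's test\\ for the equality of covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
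\maketitle

\begin{abstract}
We study Bartlett's test (Box's $M$ test) for the equality of the covariance matrices of $k$ normal populations in dimension $p$. Kiefer and Schwartz proved that it is admissible when every sample has more than $2(p-1)$ degrees of freedom. We show that a restriction on the sample sizes is really necessary, and locate the threshold. Let $n_1\le\cdots\le n_k$ be the degrees of freedom and $n$ their sum. The test is admissible at every level if $1/n_2+1/n\le 1/p$. If $k\ge3$, $p\ge6$, $n_1$ and $n_2$ are coprime and $1/n_2+1/n\ge 1/(p-5)$, it is inadmissible at all sufficiently small levels. The obstruction comes from the gaps in Gindikin's set of exponents of positive Riesz distributions.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $p\ge2$ and $k\ge2$, and take independent samples of sizes $n_1+1,\dots,n_k+1$ from $k$ normal populations in $\R^p$ with unknown means and covariance matrices, where $n_l\ge p$ for every $l$. By sufficiency the data are independent variables
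\[
Z_l\sim N_p(\mu_l,\Sigma_l),\qquad S_l\sim W_p(n_l,\Sigma_l)\qquad(1\le l\le k).
\]
We test the hypothesis $\Sigma_1=\cdots=\Sigma_k$ against all alternatives. A test $\vphi'$ is {\it as good as} $\vphi$ if its rejection probability is at most that of $\vphi$ at each point of the hypothesis and at least that of $\vphi$ at each alternative. It {\it dominates} $\vphi$ if moreover the two power functions differ, and $\vphi$ is {\it admissible} if no test dominates it.

For positive numbers $r_1,\dots,r_k$ we set $n=\sum n_l$, $r=\sum r_l$, $S_0=\sum S_l$ and
\[
M(S)=\prod_{l=1}^k\Bigl(\frac{\det S_0}{\det S_l}\Bigr)^{r_l/2},
\]
and denote by $\vphi_c$ the test which rejects when $M>c$. Its level is positive and tends to $0$ as $c\to\infty$. The choice $r_l=n_l+1$ gives the likelihood ratio test of Wilks \cite{Wil}. The choice $r_l=n_l$ gives Bartlett's modification \cite{Bar}, which is the standard procedure and is also known as Box's $M$ test \cite{Box}.

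The unbiasedness of Bartlett's test was proved by N.~Sugiura and H.~Nagao for $k=2$ and by M.~D.~Perlman in general (\cite{SN}, \cite{Per}). As for admissibility, J.~Kiefer and R.~Schwartz showed in 1965 that both tests are admissible Bayes tests when $n_l>2(p-1)$ for every $l$ (\cite{KS}, cf.~\cite[Chapter~10]{And}). Their method also applies to samples of equal size, and it has been carried over to many other problems (e.g.~\cite{Nis}). To our knowledge it has remained open whether Bartlett's test is admissible for all the sample sizes for which it is defined. The omitted range, where a sample size lies between $p$ and $2p$, is part of the regime studied in the high-dimensional theory of this test (e.g.~\cite{JY}).

In the present paper we answer this question in the negative. For an integer $q\ge2$ and a nonempty set $J\subset\{1,\dots,k\}$ we set
\[
\Lambda_q=\Z_{>0}\cup[q-1,\infty),\qquad
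\tau_q(J)=\min\{\tau>0\mid \tau r_l\in\Lambda_q\ \text{for all } l\in J\}.
\]
Here $\Lambda_q$ is the set of $s>0$ for which $(\det X)^{-s/2}$ is the Laplace transform of a positive measure, for matrices $X$ of size $q$ (cf.~Appendix~\ref{app:A}).

In \S\ref{sec:1} we use the priors of \cite{KS}, observing that only the one on the hypothesis has to be finite, and obtain the following (Theorem~\ref{th:adm}).

\medskip\noindent
{\bf Theorem 1} {\it If $r\cdot\tau_p(\{1,\dots,k\})<n-p+1$, then $\vphi_c$ is admissible for every $c$.}

\medskip
Our main result is a converse, whose proof occupies \S\ref{sec:2} to \S\ref{sec:4} (Theorem~\ref{th:inadm}).

\medskip\noindent
{\bf Theorem 2} {\it Let $p\ge3$, and assume that for some $j$}
\[
r\cdot\tau_{p-1}(\{1,\dots,k\}\setminus\{j\})>n-p+5 .
\]
{\it Then $\vphi_c$ is inadmissible for all sufficiently large $c$.}

\medskip
For Bartlett's test the two conditions nearly meet (Corollary~\ref{cor}).

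\medskip\noindent
{\bf Theorem 3} {\it Let $r_l=n_l$ and $n_1\le\cdots\le n_k$.}

\noindent
(1) {\it If $1/n_2+1/n\le 1/p$, the test is admissible at every level.}

\noindent
(2) {\it If $k\ge3$, $p\ge6$, $\gcd(n_1,n_2)=1$ and $1/n_2+1/n\ge 1/(p-5)$, the test is inadmissible at all sufficiently small levels.}

\noindent
(3) {\it Let $p=12$ and $k=3$. The test is admissible at every level for the sample sizes $13,13,13$, and inadmissible at all sufficiently small levels for the sample sizes $13,13,14$. The same holds for the likelihood ratio test.}

\medskip
In \S\ref{sec:2} we attach a function $G$ to an admissible test $\vphi_c$, by reducing the problem with the triangular group as in \cite{GKS}. The use of complete class arguments to exclude invariant tests is well established (e.g.~\cite{Mar}, and \cite{CM} for the homogeneity of variances when $p=1$). In \S\ref{sec:3} we let $c\to\infty$ and look at $G$ near a corner of the acceptance region, where a much larger solvable group acts. In \S\ref{sec:4} we extract a relative invariant of this group which is a Laplace transform, and apply Gindikin's theorem to it.

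The proof of Theorem~2 uses compactness, and gives neither an explicit bound for the level nor an explicit better test. For Bartlett's test its hypothesis requires $k\ge3$, so the two-sample cases not covered by Theorem~1 remain undecided.

Throughout, $g'$ is the transpose of $g$. We denote by $V$ the space of $k$-tuples $H=(H_l)$ of real symmetric matrices of size $p$, and by $\calP\subset V$ the open cone of tuples of positive definite matrices. We write
\[
H_0=\sum_l H_l,\qquad \pair{\Omega}{H}=\sum_l\tr(\Omega_lH_l),\qquad g\cdot H=(gH_lg')\quad(g\in GL_p(\R)),
\]
and $H\ge0$ if $H\in\ol{\calP}$. Note that $M(g\cdot S)=M(S)$. We call $H$ {\it indefinite} if neither $H\ge0$ nor $-H\ge0$, and denote by $D_H$ the derivative in the direction $H$. The $m$-th {\it pivot} of a positive definite matrix is the quotient of its leading principal minors of sizes $m$ and $m-1$. Spaces of continuous functions carry the topology of locally uniform convergence.

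\section{The tests $\vphi_c$ and their admissibility}\label{sec:1}

\begin{thm}\label{th:adm}
Assume that $\tau r_l\in\Lambda_p$ for every $l$ and that $\tau r<n-p+1$. Then $\vphi_c$ is admissible for every $c>0$.
\end{thm}

\begin{proof}
For $s\in\Lambda_p$ let $R_s$ be the positive measure on the positive semidefinite matrices $W$ such that $\int e^{-\tr(WX)}dR_s(W)=(\det X)^{-s/2}$ (Theorem~\ref{th:Gin}). It is locally finite and homogeneous of positive degree, so it has no atoms. Since $\Lambda_p$ is closed under addition, $\tau r\in\Lambda_p$.

Let $P_*$ be the law of the data for $\mu_l=0$ and $\Sigma_l=I$. Given $(W_l)\ge0$, put $\Sigma_l=(I+2W_l)^{-1}$ and draw $\mu_l$ independently from $N_p(0,I-\Sigma_l)$. The resulting law of the data has the density
\[
\prod_l\det(I+2W_l)^{n_l/2}e^{-\tr(W_lS_l)}
\]
with respect to $P_*$. We define two $\sigma$-finite priors. For $\Pi_0$ we take $W_1=\cdots=W_k$ with the measure $R_{\tau r}$, for $\Pi_1$ we take the product of the $R_{\tau r_l}$, and in both cases we multiply by $\prod_l\det(I+2W_l)^{-n_l/2}$. Then $\Pi_0$ is carried by the hypothesis and $\Pi_1$ by the alternatives. The mixture densities are
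\[
m_0=(\det S_0)^{-\tau r/2},\qquad m_1=\prod_l(\det S_l)^{-\tau r_l/2}=M^\tau m_0 .
\]
Under $P_*$, $\det S_0$ is a product of independent $\chi^2$ variables with $n,\dots,n-p+1$ degrees of freedom. Hence $\Ex_*m_0<\infty$. If $\vphi$ is as good as $\vphi_c$, integration against the priors gives
\[
\Ex_*\bigl[c^\tau m_0\vphi+m_1(1-\vphi)\bigr]\le \Ex_*\bigl[c^\tau m_0\vphi_c+m_1(1-\vphi_c)\bigr]
=\Ex_*\min(c^\tau m_0,m_1)<\infty .
\]
Since $\{M=c\}$ is a null set, this forces $\vphi=\vphi_c$ almost everywhere.
\end{proof}

\section{$B$-invariant tests and the function $G$}\label{sec:2}

{\bf 2.1.}
Let $B$ be the group of lower triangular matrices of size $p$ with positive diagonal entries, and set
\[
\calU=\{U\in\calP\mid U_0=I\},\qquad V_0=\{H\in V\mid H_0=0\},\qquad
\chi(b)=\prod_{m=1}^p b_{mm}^{-(n+p+1-2m)} .
\]
Each $S\in\calP$ is uniquely of the form $b\cdot U$ with $b\in B$ and $U\in\calU$. Then $S_0=bb'$, and we write $\chi[S_0]=\chi(b)$. A test is called {\it $B$-invariant} if it is a function of $U$.

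Put $d=np/2+2$. We denote by $\calL$ the cone of functions on $\calP$ which are homogeneous of degree $-d$ and are Laplace transforms of positive measures on $\ol{\calP}$. Its basic properties are collected in Lemma~\ref{lem:L}.

\begin{prop}\label{prop:G}
Assume that $c>\inf M$ and that no $B$-invariant test dominates $\vphi_c$. Then there is a continuous function $G$ on $\calP$ with the following properties.

{\rm (G1)} $G(b\cdot S)=\chi(b)G(S)$ for $b\in B$.

{\rm (G2)} For $H\in V_0$, $D_H^2G$ exists, is a quadratic form in $H$, and belongs to $\calL$.

{\rm (G3)} $G<0$ on $\{M<c\}$ and $G=0$ on $\{M=c\}$.

{\rm (G4)} The minimum of $G$ on $\calU$ is $-1$.
\end{prop}

\begin{proof}
Put $\Omega_l=\Sigma_l^{-1}/2$. The measure $\prod_l(\det S_l)^{-(p+1)/2}dS_l$ is $B$-invariant. Hence it is the product of the left Haar measure $\prod_m b_{mm}^{-m}\,db$ and a measure on $\calU$ with positive density. Integrating the Wishart densities over $B$, we see that $U$ has one and the same law $P_0$ under the hypothesis, and that in general its density with respect to $P_0$ is the restriction to $\calU$ of
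\[
F_\Omega(S)=C_\Omega\int_B e^{-\pair{\Omega}{b\cdot S}}\prod_m b_{mm}^{\,n-m}\,db,\qquad C_\Omega>0 .
\]
For $g\in B$ the map $b\mapsto bg$ has Jacobian $\prod_m g_{mm}^{p-m+1}$, so $F_\Omega$ satisfies (G1). In particular it is homogeneous of degree $-np/2$, and $D_H^2F_\Omega\in\calL$ for every $H$. If $\Omega_1\ne\Omega_2$, say, then $D_H^2F_\Omega>0$ for $H=(\Omega_1-\Omega_2,\Omega_2-\Omega_1,0,\dots,0)\in V_0$.

Next we approximate $\vphi_c$ by Bayes tests, following Wald \cite{Wal}. Take finite sets of alternatives $\Theta_1\subset\Theta_2\subset\cdots$ with dense union. The vectors
\[
\bigl(\Ex_0\vphi,\ (1-\Ex_\Omega\vphi)_{\Omega\in\Theta_\nu}\bigr)
\]
of error probabilities of the $B$-invariant tests form a compact convex set. Among those which are coordinatewise at most the vector of $\vphi_c$, choose one with the least sum of coordinates, and let $\vphi^{(\nu)}$ be a corresponding test. This vector is a minimal point of the set, so it has a supporting functional with nonnegative coefficients $\lambda_0,\lambda_\Omega$, not all zero. Put
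\[
G_\nu(S)=\sum_{\Omega\in\Theta_\nu}\lambda_\Omega F_\Omega(S)-\lambda_0\,\chi[S_0].
\]
Then, almost everywhere, $\vphi^{(\nu)}=1$ where $G_\nu>0$ and $\vphi^{(\nu)}=0$ where $G_\nu<0$. Each $G_\nu$ satisfies (G1) and (G2).

By the continuity of power functions, any weak$^*$ limit point of the $\vphi^{(\nu)}$ is as good as $\vphi_c$. By the assumption it has the same power function as $\vphi_c$, and so it equals $\vphi_c$ by the completeness of the Wishart family. Since $\vphi_c$ takes only the values $0$ and $1$, we get $\vphi^{(\nu)}\to\vphi_c$ in $L^1(P_0)$. Consequently:
\begin{equation}\label{eq:sign}
\parbox{0.8\textwidth}{any limit on $\calU$ of positive multiples of a subsequence of the $G_\nu$ is $\le0$ on $\{M<c\}$ and $\ge0$ on $\{M>c\}$.}
\end{equation}

For large $\nu$ we have $\vphi^{(\nu)}\ne0$, so some $\lambda_\Omega$ is positive. Fix $U^0\in\calU$, and rescale $G_\nu$ so that the positive semidefinite form $H\mapsto D_H^2G_\nu(U^0)$ on $V_0$ has trace $1$. By Lemma~\ref{lem:L}, after passing to a subsequence, $D_H^2G_\nu$ converges in $\calL$ for every $H\in V_0$. Hence $G_\nu-L_\nu$ converges on $\calU$, where $L_\nu$ is the first order Taylor polynomial of $G_\nu|_\calU$ at $U^0$.

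On $\calU$ the function $\log M$ is strictly convex and tends to $\infty$ at the boundary. Thus $\{M\le c\}\cap\calU$ is a compact convex body with boundary $\{M=c\}\cap\calU$, and no nonzero affine function has the signs in \eqref{eq:sign}. Therefore the $L_\nu$ are bounded, and a subsequence of the $G_\nu$ converges on $\calU$, hence on $\calP$.

The limit $G$ satisfies (G1) and (G2). By \eqref{eq:sign} it vanishes on $\{M=c\}$ and is nonnegative on $\{M>c\}$. Some $D_H^2G$ is nonzero, hence everywhere positive, so $G<0$ on $\{M<c\}$. A final rescaling gives (G4).
\end{proof}

\noindent
{\bf 2.2.}
We need bounds for $G$ which are uniform in $c$.

\begin{lem}\label{lem:size}
There is a constant $\kappa>0$, depending only on $p$ and $r$, for which the above $G$ satisfies the following.

{\rm (i)} $\abs{G(S)}\le\chi[S_0]$ if $M(S)\le c$.

{\rm (ii)} $\abs{G(S)}\ge\kappa\ve\,\chi[S_0]$ if $M(S)\le c/2$, $\ve>0$, and $S_l\ge\ve S_0$ for every $l$.
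\end{lem}

\begin{proof}
By (G1) we may assume $S=U\in\calU$, and then (i) is clear. For (ii), take $U^1\in\calU$ with $G(U^1)=-1$, and $\kappa\in(0,1/2)$ with $(1-2\kappa)^{-rp/2}\le2$. The point $U^2=U+2\kappa\ve(U-U^1)$ satisfies $U^2_l\ge U_l-2\kappa\ve I\ge(1-2\kappa)U_l$. Hence $U^2\in\calU$, $M(U^2)\le c$ and $G(U^2)\le0$. Since $G$ is convex on $\calU$ by (G2), and $\ve\le1$, we obtain
\[
G(U)\le\frac{G(U^2)+2\kappa\ve\,G(U^1)}{1+2\kappa\ve}\le-\kappa\ve .\qedhere
\]
\end{proof}

We shall recover functions from their second derivatives in the following way. Let $H$ be indefinite and $N(S)=P(S)\prod_l(\det S_l)^{-r_l/2}$, where $P$ is positive, continuous, and constant on lines of direction $H$. The set of $s$ with $S+sH\in\calP$ is a bounded interval, on which $\log N(S+sH)$ is strictly convex and tends to $\infty$ at both ends. If $N(S)<1$, the equation $N(S+sH)=1$ has therefore exactly two roots $s_-<0<s_+$. They are simple, and vary continuously with $S$, $H$ and $P(S)$.

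Let $\Gamma$ be a function on $\{N<1\}$ such that $D_H^2\Gamma$ extends to a continuous function $f$ on $\calP$. Then $\Gamma$ tends to $0$ at both ends of each such chord if and only if, for all $S$ with $N(S)<1$,
\begin{equation}\label{eq:chord}
\Gamma(S)=-\int_{s_-}^{s_+}\frac{\min\{s_+(s-s_-),\ -s_-(s_+-s)\}}{s_+-s_-}\,f(S+sH)\,ds .
\end{equation}
We call \eqref{eq:chord} the {\it chord formula} for $(N,H)$. By (G2) and (G3), $G$ satisfies it for $(M/c,H)$ whenever $H\in V_0$ is indefinite.

\section{Degeneration of $G$ and the cone $\calE_A$}\label{sec:3}

{\bf 3.1.}
From here to the end of \S\ref{sec:4} we assume $p\ge3$ and put $q=p-1$. We write
\[
S_l=\begin{pmatrix}X_l&v_l\\ v_l'&y_l\end{pmatrix},\qquad
u_\xi=\begin{pmatrix}I_q&\xi\\0&1\end{pmatrix}\quad(\xi\in\R^q),\qquad
a_t=\begin{pmatrix}I_q&0\\0&t\end{pmatrix}\quad(t>0),
\]
where $X_l$ has size $q$, and use the same names for the blocks of any element of $V$. The first two samples play special roles. We set
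\begin{gather*}
M_0(S)=(y_1\det X_2)^{r/2}\prod_l(\det S_l)^{-r_l/2},\qquad \calD=\{S\in\calP\mid M_0(S)<1\},\\
E=\{H\in V\mid y_1=0,\ X_2=0,\ v_l=0\ \text{for all } l\},
\end{gather*}
and fix $S^*\in\calP$ with $M_0(S^*)<1/2$. For $A>0$, let $\calE_A$ be the set of continuous functions $\Gamma$ on $\calD$ satisfying the following conditions.

\medskip
(E1) For $H\in E$, $D_H^2\Gamma$ exists, is a quadratic form in $H$, and is the restriction of some $f_H\in\calL$.

(E2) $\Gamma$ satisfies the chord formula for $(M_0,H)$ for every indefinite $H\in E$.

(E3) $\Gamma(u_\zeta S_1u_\zeta',S_2,\dots,S_k)=\Gamma(S)$ for $\zeta\in\R^q$.

(E4) $\abs{\Gamma(a_t\cdot S)}\le t^{-A}\abs{\Gamma(S)}$ for $0<t\le1$.

\medskip\noindent
The substitutions in (E3) and (E4) preserve $M_0$. By (E1) and (E2), a nonzero $\Gamma$ is everywhere negative. In particular (E4) is a linear inequality, and $\calE_A$ is a convex cone.

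\begin{lem}\label{lem:base}
The set $\{\Gamma\in\calE_A\mid\Gamma(S^*)=-1\}$ is compact.
\end{lem}

\begin{proof}
For indefinite $H\in E$, the chord formula and Lemma~\ref{lem:L}(i) give
\begin{equation}\label{eq:comp}
C_H^{-1}f_H(S^*)\le\abs{\Gamma(S^*)}\le C_Hf_H(S^*),
\end{equation}
with $C_H$ independent of $\Gamma$. The indefinite elements form a nonempty open subset of $E$, so they contain a basis. Hence the positive semidefinite forms $H\mapsto f_H(S^*)$ are bounded. By Lemma~\ref{lem:L}(ii), any sequence in our set has a subsequence along which every $f_H$ converges in $\calL$. The functions $\Gamma$ then converge by the chord formula, and (E1)--(E4) pass to the limit.
\end{proof}

\noindent
{\bf 3.2.}
The purpose of this subsection is to prove the following.

\begin{prop}\label{prop:deg}
Assume that there are arbitrarily large $c$ for which no $B$-invariant test dominates $\vphi_c$. Then $\calE_A\ne\{0\}$ for every $A>n-p+3$.
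\end{prop}

\begin{proof}
We let $c\to\infty$ through such values, and take $G$ as in Proposition~\ref{prop:G}. Put $\sigma=A-(n-p+1)>2$, and define on $\{M\le c\}$
\[
\widehat G(S)=\int_{\R^q}\psi(\xi)\,G(u_\xi\cdot S)\,d\xi,\qquad \psi(\xi)=\abs{\xi}^{\sigma-q}e^{-\abs{\xi}} .
\]
By Lemma~\ref{lem:size}(i) and Lemma~\ref{lem:L}(i), the function $S\mapsto G(u_\xi\cdot S)$ and its second derivatives along $V_0$ grow at most polynomially in $\xi$, locally uniformly in $S$. The action of $u_\xi$ preserves $M$ and $V_0$. Hence, for $H\in V_0$, $D_H^2\widehat G$ is quadratic in $H$ and extends to an element of $\calL$, and $\widehat G$ inherits the chord formulas from $G$. Since $u_\xi a_t=a_tu_{t\xi}$ and $\chi(a_t)=t^{-(n-p+1)}$, we have for $0<t\le1$
\begin{equation}\label{eq:at}
\abs{\widehat G(a_t\cdot S)}=t^{-A}\int\abs{\xi}^{\sigma-q}e^{-\abs{\xi}/t}\abs{G(u_\xi\cdot S)}\,d\xi\le t^{-A}\abs{\widehat G(S)} .
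\end{equation}

Now we rescale. For $\eta>0$ put
\[
\delta_1=\diag(\eta I_q,1),\quad \delta_2=\diag(I_q,\eta),\quad \delta_l=\eta I_p\ \ (l\ge3),\qquad T_\eta S=(\delta_lS_l\delta_l).
\]
We determine $\eta$ by $c=\prod_l(\det\delta_l)^{-r_l}$, so that $\eta\to0$. Then $(T_\eta S)_0\to\diag(X_2,y_1)$, and
\[
M_\eta(S):=M(T_\eta S)/c=\det\bigl((T_\eta S)_0\bigr)^{r/2}\prod_l(\det S_l)^{-r_l/2}\longrightarrow M_0(S).
\]
Applying Lemma~\ref{lem:size}(ii) to the points $u_\xi\cdot T_\eta S^*$ with $\abs{\xi}\le1$, we find $\kappa^*>0$ such that, for small $\eta$,
\begin{equation}\label{eq:low}
\abs{\widehat G(T_\eta S^*)}\ge\kappa^*\eta^2 .
\end{equation}
We set $\Gamma_\eta(S)=\widehat G(T_\eta S)/\abs{\widehat G(T_\eta S^*)}$ on $\{M_\eta<1\}$.

For $H\in E$ we have $T_\eta H=\eta^2H$. Write $H_0=\diag(X,y)$ and define
\[
H^\eta=H-\eta^2\bigl(\diag(0,y),\ \diag(X,0),\ 0,\dots,0\bigr).
\]
Then $H\mapsto H^\eta$ is linear, $H^\eta\to H$, and $T_\eta H^\eta\in V_0$. Thus $D^2_{H^\eta}\Gamma_\eta$ is quadratic in $H$ and extends to some $f^\eta_H\in\calL$. If $H$ is indefinite and $\eta$ is small, $\Gamma_\eta$ satisfies the chord formula for $(M_\eta,H^\eta)$, and these chords converge to the chords for $(M_0,H)$. So \eqref{eq:comp} holds for $\Gamma_\eta$ and $f_H^\eta$ uniformly in $\eta$, and we may argue as in Lemma~\ref{lem:base}. Along a subsequence, every $f_H^\eta$ converges in $\calL$, and $\Gamma_\eta$ converges locally uniformly on $\calD$ to a function $\Gamma$ which satisfies (E1), (E2) and $\Gamma(S^*)=-1$. It satisfies (E4) by \eqref{eq:at}, since $a_t$ commutes with $T_\eta$.

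It remains to prove (E3). Fix $S\in\calD$ and $\zeta\in\R^q$, and put $Y=T_\eta S$. We have $u_{\eta\zeta}\cdot Y=T_\eta S^\eta$, where $S^\eta$ is obtained by letting $u_\zeta$ act on $S_1$, $u_{\eta^2\zeta}$ on $S_2$, and $u_{\eta\zeta}$ on the other $S_l$. Hence it suffices to show $\Gamma_\eta(S^\eta)-\Gamma_\eta(S)\to0$. Now
\[
\widehat G(u_{\eta\zeta}\cdot Y)-\widehat G(Y)=\int\bigl(\psi(\xi-\eta\zeta)-\psi(\xi)\bigr)G(u_\xi\cdot Y)\,d\xi .
\]
Choose $\gamma$ with $2/\sigma<\gamma<1$. For $\abs{\xi}\ge\eta^\gamma$ we have $\psi(\xi-\eta\zeta)/\psi(\xi)=1+O(\eta^{1-\gamma})$. As $G(u_\xi\cdot Y)$ has constant sign, this region contributes $O(\eta^{1-\gamma})\abs{\widehat G(Y)}$. For $\abs{\xi}<\eta^\gamma$, $G(u_\xi\cdot Y)$ is bounded uniformly in $\eta$ by Lemma~\ref{lem:size}(i), and the contribution is $O(\eta^{\gamma\sigma})=o(\eta^2)$. Together with \eqref{eq:low}, this proves the assertion.
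\end{proof}

\section{Relative invariants and the inadmissibility of $\vphi_c$}\label{sec:4}

{\bf 4.1.}
We now state the main result in its precise form.

\begin{thm}\label{th:inadm}
Let $p\ge3$ and $J=\{1,\dots,k\}\setminus\{j\}$, and assume $r\cdot\tau_{p-1}(J)>n-p+5$. Then, for all sufficiently large $c$, the test $\vphi_c$ is dominated by a $B$-invariant test.
\end{thm}

We deduce it from the next proposition, whose proof is postponed to \S4.2 and \S4.3.

\begin{prop}\label{prop:exp}
If $\calE_A\ne\{0\}$, there exists $\tau>0$ such that
\[
\tau r_l\in\Lambda_q\quad(l\ne2),\qquad \tau(r-r_1)+\min(\tau r_1,\,q-1)\le A+2 .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:inadm}]
We number the samples so that $j=2$ and $r_1\le r_l$ for all $l\in J$. Put $\tau^*=\tau_q(J)$. Then $\tau^*\le(q-1)/r_1$. If the conclusion fails, Propositions~\ref{prop:deg} and \ref{prop:exp} give, for each $A>n-p+3$, a number $\tau\ge\tau^*$ with
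\[
r\tau^*=\tau^*(r-r_1)+\min(\tau^*r_1,q-1)\le\tau(r-r_1)+\min(\tau r_1,q-1)\le A+2 .
\]
Hence $r\tau^*\le n-p+5$, contrary to the assumption.
\end{proof}

\begin{cor}\label{cor}
The assertions {\rm (1)}, {\rm (2)} and {\rm (3)} of Theorem~{\rm 3} hold.
\end{cor}

\begin{proof}
(1) Take $\tau=\lceil(p-1)n_1/n_2\rceil/n_1$. Then $\tau n_1\in\Z_{>0}$, $\tau n_l\ge p-1$ for $l\ge2$, and
\[
\tau+\frac{p-1}{n}<(p-1)\Bigl(\frac1{n_2}+\frac1n\Bigr)+\frac1{n_1}\le\frac{p-1}{p}+\frac1p=1 .
\]
So Theorem~\ref{th:adm} applies.

(2) Take $j=k$ and $\tau=\tau_{p-1}(J)$. If $\tau n_2<p-2$, both $\tau n_1$ and $\tau n_2$ are integers. Then $\tau$ is an integer, which is impossible since $n_2\ge p$. Therefore
\[
n\tau\ge n(p-2)/n_2>n(p-5)/n_2\ge n-p+5,
\]
and Theorem~\ref{th:inadm} applies.

(3) For equal sizes take $\tau=1/r_1$ in Theorem~\ref{th:adm}. For the sizes $13,13,14$ we have $n-p+5=30$, and we take $J=\{1,3\}$. Here $r_1$ is $12$ or $13$, and $r_3=r_1+1$. If $\tau r_1\in\{1,\dots,9\}$, then $\tau r_3$ is less than $10$ and is not an integer. Hence $\tau_{11}(J)=10/r_1$, and $r\tau_{11}(J)=10(3r_1+1)/r_1>30$.
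\end{proof}

\noindent
{\bf 4.2.}
We assume $\calE_A\ne\{0\}$, and set $E^+=E\cap\ol{\calP}$. By (E1), every $\Gamma\in\calE_A$ is smooth along $E$, since its Hessian along $E$ is smooth.

\begin{lem}\label{lem:signs}
For $\Gamma\in\calE_A$ and $H,K\in E^+$, one has $D_H\Gamma\le0$ and $D_HD_K\Gamma\ge0$.
\end{lem}

\begin{proof}
For $S\in\calD$ the ray $S+sH$ $(s\ge0)$ stays in $\calD$, and $\Gamma$ is convex and nonpositive on it. Hence $D_H\Gamma\le0$, and $f_H$ is integrable along the ray. As $f_H$ is nonincreasing there, it tends to $0$. The function $f_K$ is also nonincreasing along the ray, and $(D_HD_K\Gamma)^2\le f_Hf_K$, so $D_HD_K\Gamma$ tends to $0$. Its derivative along the ray is $D_Kf_H\le0$. Hence it is nonnegative at $S$.
\end{proof}

Let $R$ be the group of tuples $b=(b_l)\in B^k$ in which every $b_l$ is block diagonal with blocks of sizes $q$ and $1$. It acts on $V$ by $bS=(b_lS_lb_l')$. This action preserves $\calP$, $E$ and $E^+$, commutes with $a_t$, and normalizes the group $N^*$ of the substitutions in (E3). The function $M_0$ is a relative invariant of $R$, and we denote by $R^1$ the kernel of its character. Then $R^1$ acts on $\calE_A$.

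For a fixed indefinite $H\in E$ and $b\in R^1$, the inequality \eqref{eq:comp} for $\Gamma\circ b$ gives $\abs{\Gamma(bS^*)}\le C_Hf_{bH}(bS^*)$. By Lemma~\ref{lem:L}(i), this grows at most polynomially along unipotent one-parameter subgroups. In view of Lemma~\ref{lem:base}, we may apply Lemma~\ref{lem:ray} to $-\calE_A$. Thus {\it there is a nonzero $\Gamma\in\calE_A$ which is a relative invariant of $R^1$}, with a character trivial on unipotent elements. We fix such a $\Gamma$.

The group $RN^*$ acts transitively on
\[
\calP^*=\{S\in\calP\mid v_l=0\ \text{for } l\ge2\},
\]
which is a product of cones of positive definite matrices, and the directions in $E$ are tangent to $\calP^*$. For $1\le m\le q$, let $x_{l,m}$ be the $m$-th pivot of $X_l$ if $l\ge2$, and of $X_1-v_1v_1'/y_1$ if $l=1$. By a {\it monomial} we mean a product of real powers of the $x_{l,m}$ and the $y_l$. Monomials are relative invariants of $RN^*$, and every positive character of the diagonal subgroup of $R$ belongs to one of them. For example, on $\calP^*$,
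\begin{equation}\label{eq:M0}
M_0=\Bigl(y_1\prod_m x_{2,m}\Bigr)^{r/2}\,\prod_l\Bigl(y_l\prod_m x_{l,m}\Bigr)^{-r_l/2}.
\end{equation}
The variables $y_1$ and $x_{2,m}$ are constant along $E$, and we call the remaining ones {\it small}. Since $R^1N^*$ is transitive on each level set of $M_0$ in $\calP^*$, we may write
\begin{equation}\label{eq:w}
\Gamma=-w\cdot\rho(\log M_0)\qquad\text{on }\calP^*\cap\calD,
\end{equation}
with a monomial $w$ and a smooth positive function $\rho$ on $(-\infty,0)$. Here $w$ may be multiplied by any power of $M_0$. By (E2), $\rho(z)\to0$ as $z\to0$.

Let $H^*\in E^+$ be the tuple whose only nonzero entry is a $1$ in the position $(q,q)$ of the first matrix. Adding $sH^*$ increases $x_{1,q}$ by $s$ and fixes all the other variables $x_{l,m}$ and $y_l$.

\begin{lem}\label{lem:w}
One can choose $w$ in \eqref{eq:w} so that the following hold.

{\rm (i)} At most one small variable has a nonzero exponent in $w$. If there is one, its exponent lies in $(0,1]$, and it is some $y_l$ or some $x_{l,1}$.

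{\rm (ii)} If $-\beta$ is the exponent of $y_1$ in $w$, then $2\beta\le A+2$.

\noindent
Moreover $f_{H^*}\ne0$.
\end{lem}

\begin{proof}
If $\log M_0$ is sufficiently negative at a point of $\calP^*$, then $-\Gamma$ is a positive concave function of the variable $y_2$ on the half line starting at half its given value. Hence $0\le y_2\,\partial\log(-\Gamma)/\partial y_2\le2$ there, and $\rho'/\rho$ is bounded near $-\infty$. By the mean value theorem on the intervals $[-2\nu,-\nu]$, there is a sequence $z_\nu\to-\infty$ along which $(\rho'/\rho)'\to0$ and $\rho'/\rho$ converges. After multiplying $w$ by a power of $M_0$, we may assume
\begin{equation}\label{eq:flat}
\rho'(z_\nu)/\rho(z_\nu)\to0,\qquad \rho''(z_\nu)/\rho(z_\nu)\to0 .
\end{equation}

Put $\mathbf{1}=(I,\dots,I)$. Let $b_\nu\in R$ be the element which acts on $\calP^*$ by rescaling $y_2$ and satisfies $\log M_0(b_\nu\mathbf{1})=z_\nu$. By \eqref{eq:flat}, the derivatives of order at most $2$ at $\mathbf{1}$ of
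\[
\Gamma(b_\nu S)/\Gamma(b_\nu\mathbf{1})=w(S)\,\rho(z_\nu+\log M_0(S))/\rho(z_\nu)
\]
tend to those of $w$. Lemma~\ref{lem:signs} therefore gives
\begin{equation}\label{eq:wsign}
D_Hw(\mathbf{1})\ge0,\qquad D_HD_Kw(\mathbf{1})\le0\qquad(H,K\in E^+).
\end{equation}
Take diagonal matrix units for $H$ and $K$. We find that the exponents $\theta,\tilde\theta$ of any two different small variables satisfy $\theta\ge0$, $\theta(\theta-1)\le0$ and $\theta\tilde\theta\le0$. So at most one is nonzero, and it lies in $(0,1]$.

Suppose that $x_{l,m}$, with $l\neq2$ and $m\ge2$, has an exponent $\theta>0$. Let $H$ and $K$ have the $l$-th components $(e_m+e_1)(e_m+e_1)'$ and $(e_m-e_1)(e_m-e_1)'$, and zero elsewhere, where $e_1,\dots,e_p$ is the standard basis. At $\mathbf{1}+sH+tK$ we have
\[
x_{l,m}=1+s+t-\frac{(s-t)^2}{1+s+t}.
\]
Hence $D_HD_Kw(\mathbf{1})=\theta(\theta-1)+2\theta>0$, which contradicts \eqref{eq:wsign}. This proves (i).

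The action of $a_t$ multiplies every $y_l$ by $t^2$, and fixes the $x_{l,m}$ and $M_0$. By (i) it multiplies $\Gamma$ by $t^{-2\beta+2\theta}$ for some $\theta\in[0,1]$. So (E4) gives $2\beta-2\theta\le A$, which proves (ii).

Finally, suppose $f_{H^*}=0$. On a line of direction $H^*$ in $\calP^*$, the set $\calD$ is a half line $x_{1,q}>x^*$, and $\Gamma$ is affine on it and tends to $0$ at $x^*$. Hence $x_{1,q}\,\partial\log(-\Gamma)/\partial x_{1,q}\to1$ as $x_{1,q}\to\infty$. By \eqref{eq:flat}, the exponent of $x_{1,q}$ in $w$ is then $1$. Since $q\ge2$, this contradicts (i).
\end{proof}

\noindent
{\bf 4.3.}
We are ready to apply Gindikin's theorem.

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
By \eqref{eq:w}, the function $x_{1,q}^2f_{H^*}/w$ is invariant under $R^1N^*$ on $\calP^*\cap\calD$. It is analytic, so it is invariant on all of $\calP^*$. Let $\calC$ be the cone of those Laplace transforms $f$ on $\calP^*$ which are homogeneous of degree $-d$ and for which $x_{1,q}^2f/w$ is a function of $M_0$. It contains the restriction of $f_{H^*}$, which is positive. It has a compact base by Lemma~\ref{lem:L}, and it is stable under the rescalings of $y_2$. By Lemma~\ref{lem:ray} for this one-parameter group, there is a real number $\tau$ such that the monomial
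\[
f=w\,x_{1,q}^{-2}\,M_0^{\tau}
\]
is the Laplace transform of a positive measure.

Let $-\alpha_{l,m}$ and $-\alpha_0$ be the exponents of $x_{l,m}$ and $y_1$ in $f$. By \eqref{eq:M0} and Lemma~\ref{lem:w}(i), we have, for $l\ne2$,
\begin{gather*}
2\alpha_0=2\beta-\tau(r-r_1),\qquad 2\alpha_{l,1}\le\tau r_l,\qquad 2\alpha_{1,q}=\tau r_1+4,\\
2\alpha_{l,m}=\tau r_l\qquad(m\ge2,\ (l,m)\ne(1,q)).
\end{gather*}
The function $f$ is a Laplace transform in each of the matrices $S_1,X_3,\dots,X_k$ separately. The pivots of $S_1$, when the coordinates are taken in the order $p,1,\dots,q$, are $y_1,x_{1,1},\dots,x_{1,q}$. Hence Theorem~\ref{th:Gin} gives numbers $h_{l,m}\ge0$ $(l\ne2,\ 1\le m\le q)$ with
\[
2\alpha_{l,m}=h_{l,m}+\sharp\{i>m\mid h_{l,i}>0\},\qquad 2\alpha_0\ge\sharp\{i\mid h_{1,i}>0\}.
\]
First, $\tau r_1\ge2\alpha_{1,1}\ge0$. Hence $h_{1,q}=\tau r_1+4>0$, and then $\tau r_1\ge2\alpha_{1,1}\ge1$. Thus $\tau>0$.

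Next, let $l\ne2$ and $\nu_l=\sharp\{m\ge2\mid h_{l,m}>0\}$. If $\nu_l=q-1$, then $\tau r_l\ge2\alpha_{l,1}\ge q-1$. Otherwise $h_{l,m}=0$ for some $m\ge2$, necessarily with $(l,m)\ne(1,q)$, and $\tau r_l=2\alpha_{l,m}$ is an integer not exceeding $\nu_l$. In both cases
\[
\tau r_l\in\Lambda_q,\qquad \nu_l\ge\min(\tau r_l,\,q-1).
\]
Finally, Lemma~\ref{lem:w}(ii) gives
\[
A+2-\tau(r-r_1)\ge2\alpha_0\ge\nu_1\ge\min(\tau r_1,\,q-1),
\]
as required.
\end{proof}

\appendix

\section{Laplace transforms on cones of matrices}\label{app:A}

We use the following theorem of S.~G.~Gindikin (\cite{Gin}, \cite[\S VII.3]{FK}). In \cite{FK} it is stated for power functions of $X^{-1}$, which reverses the order of the indices.

\begin{thm}\label{th:Gin}
Let $x_1,\dots,x_q$ be the pivots of a real positive definite matrix $X$ of size $q$, and let $\alpha_1,\dots,\alpha_q\in\R$. Then $\prod_m x_m^{-\alpha_m}$ is the Laplace transform of a positive measure on the positive semidefinite matrices if and only if there are $h_1,\dots,h_q\ge0$ such that
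\[
2\alpha_m=h_m+\sharp\{i>m\mid h_i>0\}\qquad(1\le m\le q).
\]
In particular, for $q\ge2$ and $s>0$, this holds for $(\det X)^{-s/2}$ if and only if $s\in\Lambda_q$.
\end{thm}

In the next lemma $\calP$ may be any finite product of cones of positive definite matrices, and $d>0$ is arbitrary. As before, $\calL$ is the cone of functions $f(S)=\int_{\ol{\calP}}e^{-\pair{\Omega}{S}}d\pi(\Omega)$, with $\pi\ge0$, which are finite on $\calP$ and homogeneous of degree $-d$.

\begin{lem}\label{lem:L}
{\rm (i)} A nonzero $f\in\calL$ is positive, analytic, and nonincreasing in every direction $H\ge0$. If $S,\tilde S\in\calP$ and $\tilde S\ge\lambda S$ with $\lambda>0$, then $f(\tilde S)\le\lambda^{-d}f(S)$.

{\rm (ii)} For any $S^*\in\calP$, the set $\{f\in\calL\mid f(S^*)\le1\}$ is compact.
\end{lem}

\begin{proof}
The first sentence of (i) is clear, and it gives $f(\tilde S)\le f(\lambda S)=\lambda^{-d}f(S)$. By this inequality, the set in (ii) is locally bounded and equicontinuous. Let a sequence $f_\nu$ in it converge, and let $\pi_\nu$ be the corresponding measures. For each $S$ the numbers $f_\nu(S/2)$ are bounded, so the measures $e^{-\pair{\Omega}{S}}d\pi_\nu(\Omega)$ are bounded and tight. Hence a vague limit point of the $\pi_\nu$ represents $\lim f_\nu$.
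\end{proof}

\section{Relative invariants in convex cones}\label{app:B}

The following is a form of the fixed ray property, which goes back to H.~Furstenberg \cite{Fur} and to J.-P.~Conze and Y.~Guivarc'h \cite{CG}. We include the short proof.

\begin{lem}\label{lem:ray}
Let $R=N\rtimes T$ act continuously on a manifold $\calD$, where $N$ is a connected unipotent matrix group, possibly trivial, and $T\cong\R^m$. Let $\calC\ne\{0\}$ be an $R$-stable convex cone of continuous functions on $\calD$ whose nonzero elements are everywhere positive. Assume, for some $x_0\in\calD$, that $\{f\in\calC\mid f(x_0)=1\}$ is compact, and that $f(u(s)x_0)$ grows at most polynomially in $\abs{s}$ for every $f\in\calC$ and every one-parameter subgroup $u$ of $N$. Then $\calC$ contains a nonzero function which is invariant under $N$ and relatively invariant under $T$.
\end{lem}

\begin{proof}
Let $\calC'$ be a nonzero closed convex subcone stable under a one-parameter subgroup $g(s)$. Apply the Schauder--Tychonoff theorem to the map $f\mapsto f\circ g(1)/f(g(1)x_0)$ of the base of $\calC'$. It gives an eigenvector of $g(1)$. The eigenvectors in $\calC'$ with the same eigenvalue form a closed convex cone stable under $g(\sqrt2)$, and a second application gives a common eigenvector. Since $\Z+\sqrt2\,\Z$ is dense in $\R$, the cone
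\[
\{f\in\calC'\mid f\circ g(s)=e^{\lambda s}f\ \text{for all } s\}
\]
is nonzero for some real $\lambda$. If $g(s)\in N$, the growth condition forces $\lambda=0$.

Take connected normal subgroups $1=N_0\subset N_1\subset\cdots\subset N$ of $N$, each of codimension one in the next. The cone of $N_i$-invariant elements of $\calC$ is stable under $N$, so by the above and induction it is nonzero for every $i$. The cone of $N$-invariant elements is stable under $T$. We conclude by applying the first step successively to $m$ one-parameter subgroups which generate the commutative group $T$.
\end{proof}

\end{document}
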